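\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=0.25em}
\usepackage[skip=2.5pt, indent=10pt]{parskip}

\newcommand\cF{\mathscr{F}}
\newcommand\cG{\mathscr{G}}
\newcommand\cH{\mathscr{H}}
\def\bC{\mathbf{C}}
\def\bD{\mathbf{D}}
\def\bP{\mathbf{P}}
\def\bZ{\mathbf{Z}}
\newcommand\frb{\mathfrak{b}}
\newcommand\frg{\mathfrak{g}}
\def\sfG{\mathsf{G}}
\def\sfS{\mathsf{S}}
\def\sfZ{\mathsf{Z}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
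\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\out}{\mathrm{out}}

\title[Artin vanishing and central sheaves]{Artin vanishing and the tilting property of Whittaker averaged central sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Taylor's theorem that Whittaker averaged central sheaves, with integer coefficients and universal monodromy, inherit standard and costandard filtrations from representations of the dual group. For a Weyl module we write each stalk as a Whittaker integral over an affine space, then apply Artin vanishing. Singular support plays no role.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
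\tableofcontents

\section{Introduction}
Let $G$ be an adjoint complex reductive group and $V$ be a representation of its Langlands dual group over $\bZ$. In the universal monodromic affine Hecke category, we study the convolution $\Xi * \sfZ(V)$ of the big tilting sheaf with Gaitsgory's central sheaf. For every $w$ in the extended affine Weyl group, we prove that
\begin{enumerate}
\item\label{Result1} a standard filtration of $V$ gives a standard filtration of $\Xi * \sfZ(V) * \Delta_w$,
\item\label{Result2} a costandard filtration of $V$ gives a costandard filtration of $\Xi * \sfZ(V) * \nabla_w$,
\item\label{Result3} in particular $\Xi * \sfZ(V)$ is tilting whenever $V$ is.
\end{enumerate}

This is the title theorem of Taylor's paper \cite{Ta26}, which contains the only earlier proof that we know in this generality. For field coefficients and trivial monodromy, \eqref{Result3} goes back to \cite{AB09, BRR20}, where a few small characteristics are excluded. Another proof in characteristic zero, which assumes Bezrukavnikov's equivalence, is in \cite{BMF24}.

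Taylor describes the kernels of Whittaker averaging at unramified and at tamely ramified points of a curve in terms of singular support. He compares the two kernels, invokes the theorem of Nadler and Yun \cite{NY19a} to obtain t-exactness of Hecke operators, and returns to the affine flag variety by two Radon transforms.

We instead calculate the stalks. After specializing to a field, we show that
\begin{enumerate}\setcounter{enumi}{3}
\item\label{Result4} if $V$ is the Weyl module of highest weight $\lambda$, then every stalk of $\Xi * \sfZ(V)$ is a Whittaker integral over the open cell of $\Gr^\lambda \times G/B$.
\end{enumerate}
The precise formula is \eqref{CellFormula}. The cell is affine, so Artin vanishing bounds the degrees of the stalk from below. Perversity gives the matching bound from above. The theorem follows formally.

Several ingredients are borrowed. Testing the tilting property against sheaves on the moduli of bundles on $\bP^1$ is an idea of Bezrukavnikov and Morton-Ferguson \cite{BMF24}, and the calculation in Lemma \ref{Stalk} is Yun's \cite{Yu09}. Moving the Hecke modification to a nearby point, where the Casselman--Shalika formula applies, is Taylor's idea \cite{Ta26}. That formula is due to Frenkel, Gaitsgory and Vilonen \cite{FGV01} in characteristic zero and to \cite{BGMRR19} for modular coefficients. We quote the former and reprove the latter. F{\ae}rgeman and Raskin \cite{FR25} apply Artin vanishing to the Whittaker coefficients attached to sufficiently large divisors.

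What is new is \eqref{Result4}. It removes the singular support estimates, both descriptions of kernels, the Nadler--Yun theorem, the Radon equivalences, and the Iwahori--Whittaker category from the proof. We do not reprove the microlocal results of \cite{Ta26} or their consequences for curves of higher genus.

\section{The universal monodromic Hecke category}
Here we list the known properties of $\Xi$ and $\sfZ$ that will be used, and explain how to detect filtrations over residue fields.

\subsection*{Notation}
Varieties are complex, sheaves are constructible in the analytic topology, and functors are derived. We write $K|_y$ for a stalk, and $K \geq 0$ if $K$ has no negative perverse cohomology.
\begin{enumerate}
\item[-] Let $B = TN$ be a Borel subgroup, $N^-$ be the opposite unipotent subgroup, and $d \coloneqq \dim N$. Fix a character $f: N \to \bC$ that is nontrivial on each simple root subgroup.
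\item[-] Let $\Lambda$ be the coweight lattice, $W$ be the Weyl group, and $W^{\aff} \coloneqq W \ltimes \Lambda$. Fix a lift $\dot{w}_0 \in G$ of the longest element of $W$.
\item[-] Let $\rho \in \Lambda$ and $\check{\rho}$ be the half sums of the positive coroots and roots. Put $d_\mu \coloneqq \langle 2\check{\rho}, \mu \rangle$.
\item[-] Let $I \subset G[[t]]$ be the preimage of $N$. The affine flag variety $\Fl \coloneqq G((t))/TI$ has Schubert cells $\Fl_w$, and carries the $T$-torsor $G((t))/I$.
\item[-] Let $F \coloneqq \bC((u))$, $O \coloneqq \bC[[u]]$, and $\Gr \coloneqq G_F/G_O$. For $\lambda$ dominant, let $J_{\lambda!}$ and $J_{\lambda*}$ be the zeroth perverse cohomologies of the $!$ and $*$-extensions of the constant perverse sheaf on $\Gr^\lambda \coloneqq G_O u^\lambda$.
\end{enumerate}
The Satake equivalence $\sfS$ sends the standard (Weyl) and costandard modules of the dual group $\sfG$ over $\bZ$ to $J_{\lambda!}$ and $J_{\lambda*}$. These sheaves are Verdier dual, and their formation commutes with derived extension of scalars from $\bZ$. Over $\bC$ both are $\IC_\lambda$. See Lemma 7.1 and Propositions 8.1 and 13.1 of \cite{MV07}.

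\subsection*{Artin vanishing}
For a complex $L$ on $\bC$, denote its vanishing cycles at the origin by
\[\phi L \coloneqq \fib(L|_0 \to L|_\epsilon), \qquad 0 < \epsilon \ll 1.\]
Call $L$ `constant' if it is pulled back from a point. If $L$ is locally constant on $\bC^\times$, then it is constant exactly when $\phi L \simeq 0$.

Over a field, $\phi$ is t-exact and commutes with Verdier duality. Moreover $!$-pushforward along an affine map is left t-exact by Artin's theorem (see \S 4.1 of \cite{BBD82} and \S 10.3 of \cite{KS90}). So for any function $g: X \to \bC$ on an affine variety,
\beq\label{Artin} K \geq 0 \quad \text{implies} \quad \phi g_! K \geq 0. \eeq
We think of $\phi g_! K$ as the integral of $K$ against $e^g$.

\subsection*{Twisted sheaves}
Let $R \coloneqq \bZ[\Lambda]$, and let $k$ be $R$ or its residue field at a maximal ideal. Given a $T$-torsor over $Y$, a `twisted sheaf' on $Y$ is a sheaf of $k$-modules on the total space that is locally constant along the fibers, with monodromy given by $\Lambda \to k^\times$.

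Restriction to a local section identifies twisted sheaves with ordinary sheaves of $k$-modules. Thus the sheaf operations, nearby cycles, and the perverse t-structure (normalized on $Y$) apply to them as usual. A sheaf with the inverse monodromy is called `oppositely twisted'. Verdier duality $\bD$ exchanges the two twists, and the tensor product of a twisted and an oppositely twisted sheaf is an ordinary sheaf on $Y$.

Let $\cH$ be the category of twisted complexes of $R$-modules on $\Fl$ that are supported on finitely many Schubert cells, and are constant on each with perfect stalks. Up to a shift by $\dim T$, these are the compact objects of the universal monodromic affine Hecke category of \cite{DT25, Ta26}. Let $\Delta_w$ and $\nabla_w$ be the $!$ and $*$-extensions of $R[\ell(w)]$ from $\Fl_w$. A standard (respectively costandard) filtration is a finite filtration with graded pieces of the form $\Delta_w$ (respectively $\nabla_w$). An object with both is tilting.

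Put $K_k \coloneqq K \otimes_R k$. This specialization commutes with all sheaf operations, because $k$ is perfect over the regular ring $R$. The objects $(\Delta_w)_k$ and $(\nabla_w)_k$ are perverse.

\begin{lemma}\label{Criterion}
Let $K \in \cH$. Suppose that for every residue field $k$ and every $w \in W^{\aff}$, the stalk of $K_k$ at the point $w$ is concentrated in degree $-\ell(w)$. Then $K$ admits a standard filtration. If instead the costalks are concentrated in degree $\ell(w)$, then $K$ admits a costandard filtration.
\end{lemma}
\begin{proof}
A perfect complex whose fibers at closed points all lie in the same single degree is a shifted projective module. Finitely generated projective $R$-modules are free \cite{Sw78}. So the graded pieces of the filtration of $K$ by Schubert cells are sums of standard objects in the first case, and of costandard objects in the second.
\end{proof}

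Convolution obeys the usual rules (see \S 2 and \S 4 of \cite{Ta25}).\footnote{The paper \cite{Ta25} treats the finite Hecke category over a field. The affine and integral setting is that of \cite{DT25}. From the latter we use only the basic properties of convolution, $\Xi$ and $\sfZ$, which do not depend on \cite{Ta26}.} If lengths add, then $\Delta_v * \Delta_w \simeq \Delta_{vw}$ and $\nabla_v * \nabla_w \simeq \nabla_{vw}$. If $s$ is a simple reflection with coroot $\alpha$, then $\Delta_s$ is inverse to $\nabla_s$ and there is a triangle
\beq\label{RankOne} \Delta_s \to \nabla_s \to \Delta_1/(e^\alpha - 1). \eeq

\subsection*{The big tilting sheaf}
The sheaf $\Xi \in \cH$ is supported on $G/B$. It has the following properties, by its definition and Propositions 3.11 and 3.13 of \cite{Ta25}.
\begin{enumerate}[label=(X\arabic*)]
\item\label{X1} For an $N$-equivariant twisted complex $K$ on $G/B$ we have $\Hom(\Xi, K) \simeq \phi f^-_*(K|_{N^-})$. Here $N^- \subset G/N$ and $f^-(n) \coloneqq f(\dot{w}_0 n \dot{w}_0^{-1})$.
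\item\label{X2} We have $\Delta_{w_0} * \Xi \simeq \Xi$.
\item\label{X3} It has standard and costandard filtrations in which each $w \in W$ occurs once. Since $\Delta_w * -$ is left t-exact and $\nabla_w * -$ is right t-exact, $\Xi * -$ is t-exact.
\end{enumerate}

The next lemma converts pairing with $\Xi$ into an integral over the big cell.

\begin{lemma}\label{Xi}
Let $k$ be a residue field.
\begin{enumerate}[label=(\alph*)]
\item\label{Xi1} If $K$ is an $N^-$-equivariant oppositely twisted complex on $G/B$, then
\[\Gamma(G/B, \Xi_k \otimes K) \simeq \phi f_!(K|_{N\dot{w}_0})[d].\]
\item\label{Xi2} We have $\bD \Xi_k \simeq \Xi_{k'}$, where $k'$ is $k$ with the action of $\Lambda$ inverted.
\end{enumerate}
\end{lemma}
\begin{proof}
For \ref{Xi1}, apply \ref{X1} to the translate $\dot{w}_0^{-1} \bD K$ and dualize. This gives
\[\Gamma(G/B, \dot{w}_0 \Xi_k \otimes K) \simeq \phi f_!(K|_{N\dot{w}_0}).\]
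Let $a: N^- \times G/B \to G/B$ be the action. Convolution with $\Delta_{w_0}$ followed by translation by $\dot{w}_0$ is the functor $a_!(k \boxtimes -)[d]$. So \ref{X2} reads $\dot{w}_0 \Xi_k \simeq a_!(k \boxtimes \Xi_k)[d]$. By the projection formula and $a^*K \simeq k \boxtimes K$, the left side of the display is $\Gamma(G/B, \Xi_k \otimes K)[-d]$.

For \ref{Xi2}, by \ref{X3} both sides are tilting perverse sheaves with a one dimensional stalk on every Schubert cell. Over a field, tilting sheaves are determined by these dimensions. Indeed each is a sum of indecomposables, and there is one indecomposable for each cell, supported on its closure (see \S 1 of \cite{BBM04}).
\end{proof}

\subsection*{Central sheaves}
Let $\cG \to \bC$ be the ind-proper family that classifies a point $x \in \bC$, a $G$-bundle on $\bP^1$, a trivialization over $\bP^1 - x$, and a $B$-reduction at $0$. Refining the reduction to $N$ gives a $T$-torsor. The fiber over $0$ is $\Fl$. Using the coordinate $u = t - x$, its complement is $\bC^\times \times \Gr \times G/B$.

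For a complex on $\Gr \times G/B$, write $\psi$ for the nearby cycles of its pullback to this complement. This functor is t-exact, and over a field it commutes with Verdier duality. By definition $\sfZ(V) \coloneqq \psi(\sfS(V) \boxtimes \Delta_1)$. For $V$ free of finite rank over $\bZ$, Gaitsgory's results \cite{Ga01} (see \cite{DT25} for universal monodromy) say that
\begin{enumerate}[label=(Z\arabic*)]
\item\label{Z1} $\Xi * \sfZ(V) \simeq \psi(\sfS(V) \boxtimes \Xi)$,
\item\label{Z2} $\sfZ(V) * -$ is t-exact.
\end{enumerate}
To see \ref{Z1}, note that $G$ acts on the whole family. Convolution with $\Xi$ commutes with nearby cycles, and it sends $\sfS(V) \boxtimes \Delta_1$ to $\sfS(V) \boxtimes \Xi$ because $\sfS(V)$ is $G$-equivariant.

\section{Whittaker integrals on the affine Grassmannian}
Here we show that a Whittaker integral of $J_{\lambda!}$ only sees the open cell of $\Gr^\lambda$. The coefficients are an arbitrary field $k$ unless stated otherwise.

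\subsection*{Semi-infinite orbits}
Let $S^\mu \coloneqq N_F u^\mu \subset \Gr$. By \S 3 of \cite{MV07},
\begin{enumerate}
\item[-] the closure of $S^\mu$ is the union of the $S^\nu$ for $\nu \leq \mu$,
\item[-] only finitely many $S^\mu$ meet $\Gr^\lambda$, and $\dim(S^\mu \cap \Gr^\lambda) \leq \langle \check{\rho}, \lambda + \mu \rangle$,
\item[-] $S^\lambda \cap \overline{\Gr^\lambda} = N_O u^\lambda$ is an affine space of dimension $d_\lambda$, open in $\Gr^\lambda$.
\end{enumerate}

Let $G_1 \subset G[u^{-1}]$ and $H \subset N[u^{-1}]$ be the kernels of evaluation at $u = \infty$, so that $H \simeq N_O \backslash N_F$. A generator $\omega$ of $O\,du$ defines a character
\[\chi: N_F \to \bC, \qquad n \mapsto \Res(f(n)\omega),\]
which is trivial on $N_O$. For a $G_O$-equivariant perverse sheaf $P$ on $\Gr$ and $\mu \in \Lambda$, define a complex on $\bC$ by
\[L_\mu(P) \coloneqq \chi_! i_\mu^* P, \qquad \text{where} \quad i_\mu: H \to \Gr, \quad h \mapsto h u^\mu.\]
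The map $h \mapsto u^{-\mu} h^{-1}$ identifies $H$ with $S^{-\mu}$, and $i_\mu^{-1}(\Gr^\nu)$ with $S^{-\mu} \cap \Gr^{-w_0\nu}$. Hence $i_\mu^*P$ has finite dimensional support, and
\beq\label{Dimension} \dim i_\mu^{-1}(\Gr^\nu) \leq \langle \check{\rho}, \nu - \mu \rangle. \eeq

\begin{lemma}\label{Basic}
The complex $L_\mu(P)$ is
\begin{enumerate}[label=(\alph*)]
\item\label{Basic1} independent of $\omega$ up to isomorphism, and $\bC^\times$-equivariant,
\item\label{Basic2} unchanged if $u^\mu$ is replaced by $n u^\mu$ for $n \in N_O$,
\item\label{Basic3} constant if $\mu$ is not dominant.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $\chi$ and the pullback of $P$ along $n \mapsto n u^\mu$ descend from $N_F$ to $N_O \backslash N_F$. We use three kinds of automorphisms of this quotient.

For \ref{Basic1}, conjugation by $\rho(c)$ with $c \in O^\times$ preserves the sheaf and replaces $\omega$ by $c\omega$. If $c \in \bC^\times$, this rescales $\chi$. For \ref{Basic2}, right multiplication by $n$ preserves $\chi$. For \ref{Basic3}, choose a simple root that is negative on $\mu$, with root subgroup $r: \bC \to N$. The elements $r(cu^{-1})$ for $c \in \bC$ fix $u^\mu \in \Gr$. So right multiplication by them preserves the sheaf, while translating $\chi$ by arbitrary constants.
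\end{proof}

\subsection*{Unfolding}
The following lemma will be applied twice, once to a transversal slice and once to $\Gr \times N$. Suppose we are given
\begin{enumerate}
\item[-] an ind-variety $Y$ with an $H$-action, and an equivariant finite type map $\pi: Y \to \Gr$,
\item[-] a function $g: Y \to \bC$ such that $g(hy) = \chi(h) + g(y)$,
\item[-] a complex $A$ on $Y$ whose pullback along every orbit map $H \to Y$ is constant.
\end{enumerate}
For $Z \subset \Gr$ locally closed, define the Whittaker integral
\[\textstyle\int_Z P \coloneqq \phi g_!\big((\pi^* P \otimes A)|_{\pi^{-1}(Z)}\big).\]
A decomposition of $Z$ into an open and a closed part gives a triangle of integrals.

\begin{lemma}\label{Unfold}
If $L_\mu(P)$ is constant, then $\int_{S^\mu} P \simeq 0$.
\end{lemma}
\begin{proof}
Let $Y_0 \coloneqq \pi^{-1}(N_O u^\mu)$. The action map $H \times Y_0 \to \pi^{-1}(S^\mu)$ is a base change of
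\[H \times N_O u^\mu \simeq N_F/(N_O \cap u^\mu N_O u^{-\mu}) \to N_F/u^\mu N_O u^{-\mu} \simeq S^\mu.\]
So it is smooth with fibers affine spaces of a fixed finite dimension. Pulling back along it only shifts the integral.

Push the resulting complex forward with compact supports along
\[H \times Y_0 \to Y_0 \times \bC, \qquad (h, y) \mapsto (y, \chi(h) + g(y)),\]
and call the result $Q$. By Lemma \ref{Basic}\ref{Basic2}, the restriction of $Q$ to $\{y\} \times \bC$ is a translate of $L_\mu(P) \otimes A|_y$, so it is constant. By base change $Q \to \pr_1^! \pr_{1!} Q$ is an isomorphism, so $Q$ is pulled back from $Y_0$. Therefore $\pr_{2!} Q$ is constant and $\phi$ kills it.
\end{proof}

\subsection*{The Casselman--Shalika formula}
Our input is that
\beq\label{FGV} L_\mu(\IC_\lambda) \text{ is constant when } k = \bC \text{ and } \mu \neq \lambda. \eeq
Indeed Theorem 1 of \cite{FGV01}, in the case $\nu = -\mu$, says that for $\mu \neq \lambda$ the compactly supported cohomology of $S^{-\mu}$ with coefficients in $\IC_{-w_0\lambda}$, twisted by the exponential of $\chi$, is zero. (As noted in the introduction there, it holds for D-modules in characteristic zero.) So the cohomology of $L_\mu(\IC_\lambda)$ twisted by the exponential D-module vanishes. This twisted cohomology is t-exact and does not kill the skyscraper at $0$. By $\bC^\times$-equivariance, the only remaining possible perverse constituent is the constant sheaf.

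The extension to all fields is a form of Theorem 3.9 of \cite{BGMRR19}, whose Betti versions are in \cite{Sa26, Ta26}. As in \cite{BGMRR19}, we deduce it from characteristic zero. A transversal slice takes the place of the Iwahori--Whittaker category.

\begin{proposition}\label{CS}
Let $\lambda$ be dominant and $\mu \neq \lambda$. Then $L_\mu(J_{\lambda!})$ is constant.
\end{proposition}
\begin{proof}
Only finitely many of these complexes are nonzero. So by descending induction we may assume that $L_\nu(J_{\lambda!})$ is constant whenever $\mu < \nu \neq \lambda$. By Lemma \ref{Basic} we may also assume that $\mu$ is dominant and $\omega = du$, and it is enough to prove that
\[C \coloneqq \phi L \simeq 0, \qquad \text{where} \quad L \coloneqq L_\mu(J_{\lambda!})[-d_\mu].\]
This follows from three claims.
\begin{enumerate}[label=(\roman*)]
\item\label{CS1} The Euler characteristic of $C$ is zero.
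\item\label{CS2} $C$ lies in degrees $\leq -1$.
\item\label{CS3} $C$ lies in degrees $\geq -1$.
\end{enumerate}

For \ref{CS1}, note that $C$ comes by extension of scalars from a perfect complex over $\bZ$. That complex vanishes over $\bC$ by \eqref{FGV}.

For \ref{CS2}, we bound the stalk $L|_z$ at each $z \in \bC$. Since $J_{\lambda!}$ is the top perverse cohomology of a $!$-extension, its restriction to $\Gr^\nu$ for $\nu < \lambda$ lies in perverse degrees $\leq -2$. By \eqref{Dimension}, these orbits contribute to $L|_z$ in degrees $\leq -2$. The open orbit contributes
\[\Gamma_c(X_z, k)[2e], \qquad \text{where} \quad X_z \coloneqq i_\mu^{-1}(\Gr^\lambda) \cap \chi^{-1}(z), \quad e \coloneqq \langle \check{\rho}, \lambda - \mu \rangle.\]
Thus for every field, $\dim H^0(L|_z)$ is the number of $e$-dimensional components of $X_z$. This number is zero for general $z$ by \eqref{Dimension}, hence for all $z$ by \eqref{FGV}. So $\dim X_z < e$, and all stalks of $L$ lie in degrees $\leq -2$. This gives \ref{CS2}.

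For \ref{CS3}, let $Y \coloneqq G_1 u^\mu \subset \Gr$ be the transversal slice to $\Gr^\mu$ (see \S 2 of \cite{BF10}). It is contracted to $u^\mu$ by loop rotation and meets $\Gr^\mu$ only there. It has codimension $d_\mu$ and is transverse to all $G_O$-orbits, so $J_{\lambda!}|_Y[-d_\mu]$ is perverse. Moreover $Y \cap \overline{\Gr^\lambda}$ is affine.

Taking the coefficient of $u^{-1}$ is a homomorphism $G_1 \to \frg$. Compose it with $df$, extended by zero on $\frb^-$, to extend $\chi$ from $H$ to $G_1$. Because $\mu$ is dominant, the stabilizer of $u^\mu$ in $G_1$ lies in $N^-[u^{-1}]$. So this character descends to a function $g: Y \to \bC$. We are in the setting of Lemma \ref{Unfold}, with $A \coloneqq k[-d_\mu]$.

If $Y$ meets $S^\nu$, then $u^\mu \in \overline{S^\nu}$ by loop rotation, so $\nu \geq \mu$. In particular $Y \cap S^\mu$ is closed in $Y$. It equals $H \cdot (Y \cap N_O u^\mu) = Hu^\mu$, which is a free orbit since $\mu$ is dominant. Therefore $\int_{S^\mu} J_{\lambda!} \simeq C$. By induction and Lemma \ref{Unfold}, the only other orbit that can contribute is $S^\lambda$. We get a triangle
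\[\textstyle\int_{S^\lambda} J_{\lambda!} \to \int_{\Gr} J_{\lambda!} \to C.\]
The first two terms are integrals of perverse sheaves over the affine varieties $Y \cap N_O u^\lambda$ and $Y \cap \overline{\Gr^\lambda}$. They lie in degrees $\geq 0$ by \eqref{Artin}, which gives \ref{CS3}.
\end{proof}

\section{Stalks of nearby cycles}
Here we express a stalk on the special fiber of $\cG$ as the cohomology of a nearby fiber. From now on $k$ is a residue field of $R$.

\subsection*{Bundles on the projective line}
Let $\Bun$ be the smooth stack of $G$-bundles on $\bP^1$ with a $B$-reduction at $0$ and an $N^-$-reduction at $\infty$. A trivialization near $\infty$ determines such an $N^-$-reduction, so there is a map
\[p: \cG \to \Bun.\]
Write $p_x$ for its restriction to the fiber over $x$. The $T$-torsor on $\cG$ is pulled back from $\Bun$.

We have $\Bun \simeq I^{\out} \backslash \Fl$, where $I^{\out} \subset G[t^{-1}]$ is the preimage of $N^-$. By the Birkhoff decomposition, its points $\Bun_w$ are indexed by $w \in W^{\aff}$. They are smooth locally closed substacks with unipotent automorphism groups, and $\Fl_w \cap p_0^{-1}(\Bun_w) = \{w\}$.

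\begin{lemma}\label{Smooth}
The maps $p_0: \Fl_v \to \Bun$ and $p_x: \Gr^\lambda \times G/B \to \Bun$, for $x \neq 0$, are smooth. In particular $\Bun_w$ has codimension $\ell(w)$.
\end{lemma}
\begin{proof}
The first map is surjective on tangent spaces because $\frg((t)) = \Lie(I^{\out}) + \Lie(TI)$. Taking $v = w$ gives the codimension.

Likewise $\frg_F = \Lie(G_1) + \frg_O$ shows that $\Gr^\lambda$ is smooth over $G_1 \backslash \Gr$, the stack of bundles trivialized at $\infty$. Adding a $B$-reduction at $0$ is a base change. Replacing the trivialization at $\infty$ by an $N^-$-reduction is a smooth map.
\end{proof}

The $T$-torsor is trivial over $\Bun_w$. Let $A_w$ be the $*$-extension to $\Bun$ of the rank one oppositely twisted local system on $\Bun_w$, placed in degree zero. Pairing with $A_w$ extracts the stalk at $w$, as in \cite{Yu09}.

\begin{lemma}\label{Stalk}
Let $K$ be a twisted complex on $\Fl$ that is supported on finitely many Schubert cells and constant on each. Then $\Gamma(\Fl, K \otimes p_0^* A_w) \simeq K|_w$.
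\end{lemma}
\begin{proof}
It is enough to show that $\Gamma_c(\Fl_v, p_0^* A_w)$ is $k$ for $v = w$ and zero otherwise. By Lemma \ref{Smooth} and smooth base change, $(p_0^*A_w)|_{\Fl_v}$ is the $*$-extension of a rank one local system on $\Fl_v \cap p_0^{-1}(\Bun_w)$. For $v = w$ this is a skyscraper.

For $v \neq w$ its costalk at $v$ is zero. A suitable combination of a coweight and loop rotation acts on the affine space $\Fl_v$ with positive weights, and it preserves the $I^{\out}$-orbits. By the contraction principle (Proposition 3.7.5 of \cite{KS90}), the compactly supported cohomology equals the costalk at $v$.
\end{proof}

\subsection*{Moving to a nearby fiber}
The next proposition plays the part of the comparison between central and spherical Hecke operators in \cite{NY19b, Ta26}. We need only one nearby fiber, so no local constancy along the curve is required.

\begin{proposition}\label{Move}
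Let $P$ be a $G_O$-equivariant perverse sheaf on $\Gr$, and $w \in W^{\aff}$. For sufficiently small $x \neq 0$,
\[\psi(P \boxtimes \Xi_k)|_w \simeq \Gamma\big(\Gr \times G/B, (P \boxtimes \Xi_k) \otimes p_x^* A_w\big).\]
\end{proposition}
\begin{proof}
Let $\cF$ be the pullback of $P \boxtimes \Xi_k$ to $\cG|_{\bC^\times}$, and $X \subset \cG$ be the closure of its support. The group $G[t] \cap I$ acts on $X$ over $\bC$ by changing the trivialization on $\bC - x$, and $\cF$ is equivariant. We claim that the natural map
\beq\label{Kunneth} \psi(\cF) \otimes p_0^* A_w \to \psi(\cF \otimes p^* A_w) \eeq
is an isomorphism.

Let $y \in X \cap \Fl_v$. Let $M \subset G[t] \cap I$ be the usual finite dimensional product of affine root subgroups that acts simply transitively on $\Fl_v$. Consider
\[X \xleftarrow{a} M \times X \xrightarrow{b} \Bun \times X, \qquad a(m, z) \coloneqq mz, \quad b(m, z) \coloneqq (p(mz), z).\]
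The map $a$ is smooth. The source and target of $b$ are smooth over $X$, and its fiber over $y$ is the smooth map $\Fl_v \to \Bun$. So $b$ is smooth near $(1, y)$. By equivariance,
\[a^*(\cF \otimes p^* A_w) \simeq b^*(A_w \boxtimes \cF).\]
Nearby cycles commute with smooth pullback. Hence near $(1, y)$, the pullback of \eqref{Kunneth} along $a$ is the pullback along $b$ of the K\"unneth isomorphism $A_w \boxtimes \psi(\cF) \simeq \psi(A_w \boxtimes \cF)$. This proves the claim.

Now take cohomology of \eqref{Kunneth}. The left side gives $\psi(\cF)|_w$ by Lemma \ref{Stalk}. Since $X \to \bC$ is proper, the right side gives the cohomology of $\cF \otimes p^*A_w$ on a nearby fiber.
\end{proof}

\section{Application to central sheaves}
Here we combine the previous two sections to calculate the stalks, then deduce the theorem.

\subsection*{Reduction to the open cell}
Proposition \ref{Move} writes a stalk as cohomology of the projective variety $\overline{\Gr^\lambda} \times G/B$. Lemma \ref{Xi} shrinks the second factor to its open cell, and Proposition \ref{CS} does the same for the first.

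\begin{proposition}\label{Main}
For $\lambda$ dominant and $w \in W^{\aff}$, the stalk $\psi(J_{\lambda!} \boxtimes \Xi_k)|_w$ is concentrated in degree $-\ell(w)$.
\end{proposition}
\begin{proof}
By perversity it lies in degrees $\leq -\ell(w)$. For the opposite bound, fix $x$ as in Proposition \ref{Move}. Put
\[Y \coloneqq \Gr \times N\dot{w}_0 \subset \Gr \times G/N, \qquad g(y, n\dot{w}_0) \coloneqq f(n), \qquad A \coloneqq (p_x^* A_w)|_Y,\]
and let $\pi: Y \to \Gr$ be the projection.

The group $G[u^{-1}]$ acts on $\Gr \times G/N$ by changing the trivialization over $\bP^1 - x$. On the second factor it acts through evaluation at $t = 0$. The subgroup of elements whose value at $\infty$ lies in $N^-$ does not change the bundle or its reductions. So $p_x^*A_w$ is equivariant for this subgroup, which contains both $N^-$ and $H$.

The group $H$ preserves $Y$. For $h \in H$, the rational function $f(h)$ has its only pole at $x$ and vanishes at $\infty$. So the residue theorem gives
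\[f(h)|_{t = 0} = \Res_x(f(h)\omega) = \chi(h) \qquad \text{for} \quad \omega \coloneqq -dt/t.\]
This form generates $O\,du$ because $x \neq 0$. Therefore $(Y, \pi, g, A)$ satisfies the hypotheses of Lemma \ref{Unfold}.

Let $K$ be the pushforward of $\pr_1^* J_{\lambda!} \otimes p_x^* A_w$ to $G/B$. It is $N^-$-equivariant. We have
\begin{align*}
\psi(J_{\lambda!} \boxtimes \Xi_k)|_w &\simeq \Gamma(G/B, \Xi_k \otimes K) && \text{by Proposition \ref{Move},} \\
&\simeq \textstyle\int_{\Gr} J_{\lambda!}[d] && \text{by Lemma \ref{Xi}\ref{Xi1},} \\
&\simeq \textstyle\int_{S^\lambda} J_{\lambda!}[d] && \text{by Lemma \ref{Unfold} and Proposition \ref{CS}.}
\end{align*}
The last integral is over the affine space $U \coloneqq N_O u^\lambda \times N\dot{w}_0$, on which $J_{\lambda!}$ restricts to $k[d_\lambda]$. Thus
\beq\label{CellFormula} \psi(J_{\lambda!} \boxtimes \Xi_k)|_w \simeq \phi g_!(A|_U)[\dim U]. \eeq

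Since $U$ embeds as an open subset of $\Gr^\lambda \times G/B$, it is smooth over $\Bun$ by Lemma \ref{Smooth}. So $A|_U$ is the $*$-extension of a local system from a smooth, possibly empty, subvariety of codimension $\ell(w)$. Hence $A|_U[\dim U - \ell(w)] \geq 0$. Artin vanishing \eqref{Artin} now puts \eqref{CellFormula} in degrees $\geq -\ell(w)$.
\end{proof}

\begin{example}
Let $G = \PGL(2)$ and $\lambda$ be minuscule. Then $U$ is a plane with coordinates $(a, n)$, and $g = n$. The destabilizing line of the modified bundle agrees with the flag at $\infty$ when $a = 0$, and with the flag at $0$ when $a = n$. These two lines cut $U$ into four strata, which are the nonempty preimages of the $\Bun_w$. Each gives a one dimensional stalk in \eqref{CellFormula}. They account for the four standard pieces of $\Xi * \sfZ(V)$, where $V$ is the two dimensional representation.
\end{example}

\subsection*{Proof of the tilting property}
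It remains to dualize, lift from residue fields to $R$, and convolve on the right.

\begin{theorem}\label{CentralTilting}
Let $V \in \Rep(\sfG)$ and $w \in W^{\aff}$.
\begin{enumerate}[label=(\alph*)]
\item\label{T1} If $V$ has a standard filtration, then so does $\Xi * \sfZ(V) * \Delta_w$.
\item\label{T2} If $V$ has a costandard filtration, then so does $\Xi * \sfZ(V) * \nabla_w$.
\item\label{T3} If $V$ is tilting, then so is $\Xi * \sfZ(V)$.
\end{enumerate}
\end{theorem}
\begin{proof}
First take $w = 1$, and let $k$ be any residue field. In case \ref{T1}, by \ref{Z1} the object $(\Xi * \sfZ(V))_k$ is an iterated extension of sheaves $\psi(J_{\lambda!} \boxtimes \Xi_k)$. Proposition \ref{Main} and Lemma \ref{Criterion} give the standard filtration.

In case \ref{T2}, it is an iterated extension of sheaves
\[\psi(J_{\lambda*} \boxtimes \Xi_k) \simeq \bD\psi(J_{\lambda!} \boxtimes \Xi_{k'}),\]
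where we used Lemma \ref{Xi}\ref{Xi2}. By Proposition \ref{Main} for $k'$, their costalks at each $v \in W^{\aff}$ are concentrated in degree $\ell(v)$. Lemma \ref{Criterion} gives the costandard filtration. This also proves \ref{T3}.

Now let $w$ be arbitrary. Let $\langle \Delta[\leq 0] \rangle$ consist of the iterated extensions of the $\Delta_v[i]$ with $i \leq 0$. It is preserved by $- * \Delta_w$. Indeed this is clear if $w$ has length zero, so it is enough to consider $\Delta_v * \Delta_s$ for a simple reflection $s$. If $vs > v$, this is $\Delta_{vs}$. If $vs < v$, then by \eqref{RankOne} it is an iterated extension of $\Delta_v[-1]$, $\Delta_v$, and $\Delta_{vs}$.

In case \ref{T1}, it follows that $K \coloneqq \Xi * \sfZ(V) * \Delta_w$ belongs to $\langle \Delta[\leq 0] \rangle$. So the stalk of $K_k$ at $v$ lies in degrees $\geq -\ell(v)$. But $K_k \simeq \Xi * \sfZ(V) * (\Delta_w)_k$ is perverse by \ref{X3} and \ref{Z2}. So the stalk is concentrated in degree $-\ell(v)$, and Lemma \ref{Criterion} applies.

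In case \ref{T2}, the triangle \eqref{RankOne} shows in the same way that $K \coloneqq \Xi * \sfZ(V) * \nabla_w$ is an iterated extension of the $\nabla_v[i]$ with $i \geq 0$. So the costalk of $K_k$ at $v$ lies in degrees $\leq \ell(v)$. Again $K_k$ is perverse, which gives the opposite bound, and Lemma \ref{Criterion} applies.
\end{proof}

\begin{thebibliography}{BGMRR19}

\bibitem[AB09]{AB09} S. Arkhipov and R. Bezrukavnikov, \emph{Perverse sheaves on affine flags and Langlands dual group}, Israel J. Math. 170 (2009).

\bibitem[BBD82]{BBD82} A. Beilinson, J. Bernstein, and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[BBM04]{BBM04} A. Beilinson, R. Bezrukavnikov, and I. Mirkovi\'c, \emph{Tilting exercises}, Mosc. Math. J. 4 (2004).

\bibitem[BF10]{BF10} A. Braverman and M. Finkelberg, \emph{Pursuing the double affine Grassmannian I}, Duke Math. J. 152 (2010).

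\bibitem[BGMRR19]{BGMRR19} R. Bezrukavnikov, D. Gaitsgory, I. Mirkovi\'c, S. Riche, and L. Rider, \emph{An Iwahori--Whittaker model for the Satake category}, J. \'Ec. polytech. Math. 6 (2019).

\bibitem[BMF24]{BMF24} R. Bezrukavnikov and C. Morton-Ferguson, \emph{Perverse sheaves and t-structures on the thin and thick affine flag varieties}, arXiv:2409.16259.

\bibitem[BRR20]{BRR20} R. Bezrukavnikov, S. Riche, and L. Rider, \emph{Modular affine Hecke category and regular unipotent centralizer}, preprint (2020).

\bibitem[DT25]{DT25} G. Dhillon and J. Taylor, \emph{The universal monodromic Arkhipov--Bezrukavnikov equivalence}, arXiv:2501.14156.

\bibitem[FGV01]{FGV01} E. Frenkel, D. Gaitsgory, and K. Vilonen, \emph{Whittaker patterns in the geometry of moduli spaces of bundles on curves}, Ann. of Math. 153 (2001).

\bibitem[FR25]{FR25} J. F{\ae}rgeman and S. Raskin, \emph{Non-vanishing of geometric Whittaker coefficients for reductive groups}, arXiv:2207.02955.

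\bibitem[Ga01]{Ga01} D. Gaitsgory, \emph{Construction of central elements in the affine Hecke algebra via nearby cycles}, Invent. Math. 144 (2001).

\bibitem[KS90]{KS90} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer (1990).

\bibitem[MV07]{MV07} I. Mirkovi\'c and K. Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007).

\bibitem[NY19a]{NY19a} D. Nadler and Z. Yun, \emph{Spectral action in Betti geometric Langlands}, Israel J. Math. 232 (2019).

\bibitem[NY19b]{NY19b} D. Nadler and Z. Yun, \emph{Geometric Langlands correspondence for $\mathrm{SL}(2)$, $\mathrm{PGL}(2)$ over the pair of pants}, Compos. Math. 155 (2019).

\bibitem[Sa26]{Sa26} C. Sandvik, \emph{A Betti geometric Casselman--Shalika equivalence}, arXiv:2604.01423.

\bibitem[Sw78]{Sw78} R. Swan, \emph{Projective modules over Laurent polynomial rings}, Trans. Amer. Math. Soc. 237 (1978).

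\bibitem[Ta25]{Ta25} J. Taylor, \emph{Universal monodromic tilting sheaves}, arXiv:2305.03033.

\bibitem[Ta26]{Ta26} J. Taylor, \emph{The tilting property of Whittaker averaged central sheaves}, arXiv:2606.25387.

\bibitem[Yu09]{Yu09} Z. Yun, \emph{Weights of mixed tilting sheaves and geometric Ringel duality}, Selecta Math. 14 (2009).

\end{thebibliography}
\end{document}
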